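\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\trace}{{\rm trace}}

\title{\bf The Birational Geometry \\ of the Schur--Horn Problem}
\author{Claude}
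\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the Kodaira dimension of the variety of symmetric matrices with given
eigenvalues and given diagonal, for all eigenvalue multiplicities. For $n$ distinct
eigenvalues, it is of general type if $n \leq 6$, of Kodaira dimension zero if $n=7$, and
rationally connected if $n \geq 8$. The case of two eigenvalues covers all interior fibers of
the moment map on the projection Grassmannian for $n \geq 5$, and hence tight frames with prescribed~norms.
\end{abstract}

\section{Introduction}

A linear subspace of dimension $d$ in $\RR^n$ is determined by the symmetric matrix $P$ that
projects onto it. The complex solutions of $P^2=P=P^T$ and $\trace(P)=d$ form the
{\em projection Grassmannian} ${\rm pGr}(d,n)$ of Devriendt, Friedman, Reinke and
Sturmfels~\cite{DFRS}. Its moment map sends $P$ to its diagonal $z$. The fiber
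${\rm pGr}(d,n)_z$ matters in two applications. Its real points are the kernels of the
projection determinantal point processes with marginals $z$. They are also the Gram matrices
of the Parseval frames in $\RR^d$ with squared norms $z$.

The Schur--Horn theorem tells us when a real symmetric matrix with given spectrum and diagonal
exists. One would like formulas that produce all such matrices. Strawn~\cite{Str} gave local
parametrizations, and the method of eigensteps \cite{CFMPS, FMPS} reaches every solution. These
formulas involve square roots. Can the radicals be avoided? The first obstruction is the Kodaira
dimension, and our aim is to compute it. The following example shows what one might expect.

\begin{example}[Distinct eigenvalues] \label{ex:intro}
Fix the diagonal and the eigenvalues of
$$ P \,\,=\,\, \begin{bmatrix} z_1 & p_{12} & p_{13} \\ p_{12} & z_2 & p_{23} \\
p_{13} & p_{23} & z_3 \end{bmatrix}. $$
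This prescribes the values of $\,p_{12}^2+p_{13}^2+p_{23}^2\,$ and
$\,2p_{12}p_{13}p_{23} - z_3p_{12}^2 - z_2p_{13}^2 - z_1p_{23}^2$. For general data we get a
curve of genus four, so there is no rational parametrization. For $n \times n$ matrices we have
equations of degrees $2,3,\ldots,n$ in $\binom{n}{2}$ unknowns. A projective complete
intersection of this type has the ample dualizing sheaf $\mathcal{O}(n-2)$. This suggests a
variety of general type for every $n$. However, our complete intersection has bad singularities
at infinity. We shall see that the suggestion is correct only for $n \leq 6$.
\end{example}

Recall that an irreducible variety is {\em rationally connected} if two general points lie on a
rational curve. Unirational varieties have this property. If the Kodaira dimension is nonnegative
then a very general point lies on no rational curve. Here is the answer for Grassmannians.
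The involution $P \mapsto {\rm Id}_n - P$ lets us assume $d \leq n/2$.

\begin{theorem} \label{thm:grass}
Let $2 \leq d \leq n/2$ and $n \geq 5$. Let $z \in (\CC \backslash \{0,1\})^n$ have coordinate
sum $d$. Then ${\rm pGr}(d,n)_z$ is irreducible and normal of dimension $(d-1)(n-d-1)$. It is
\begin{itemize}
\item[(a)] of general type if $d=2$, or if $(d,n)$ is $(3,6)$ or $(3,7)$;
\item[(b)] of Kodaira dimension zero if $(d,n)$ is $(3,8)$ or $(4,8)$;
\item[(c)] rationally connected in all other cases.
\end{itemize}
\end{theorem}

This is a special case of a result for arbitrary spectra. Let $\lambda \in \CC^n$, and let
$m = (m_1 \geq m_2 \geq \cdots)$ be the partition of $n$ that records the multiplicities of its
entries. We write $M_\lambda$ for the set of diagonalizable complex symmetric matrices with
spectrum $\lambda$. This is one conjugacy class under $G = {\rm SO}(n,\CC)$. It is a smooth
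affine variety of dimension $D = \sum_{i<j} m_i m_j$.

\begin{definition}[Schur--Horn variety]
For $z \in \CC^n$ with $\sum z_i = \sum \lambda_i$, the {\em Schur--Horn variety}
$X_{\lambda,z}$ is the subscheme of $M_\lambda$ defined by $\diag(P) = z$. We call $z$
{\em admissible} if no $z_i$ is an entry of $\lambda$. For $m=(2,2)$ we also ask that no
$z_i+z_j$ with $i \neq j$ is the sum of the two eigenvalues.
\end{definition}

The extra condition removes the three planes in the octahedron $\Delta(2,4)$ over which
\cite[Section~6]{DFRS} finds reducible fibers. We assume $m_1 \leq n-2$, which is
equivalent to $D > n-1$.

\begin{theorem} \label{thm:main}
Let $m_1 \leq n-2$ and let $z$ be admissible. Then $X_{\lambda,z}$ is irreducible of dimension
$D-n+1$, with canonical singularities. It is
\begin{itemize}
\item[(a)] of general type if $m_1 = n-2$, or $n \leq 6$, or $m$ is $(4,3)$ or $(4,1,1,1)$;
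\item[(b)] of Kodaira dimension zero for all other $m$ with $n=7$, and if $m$ is
$(5,3)$, $(4,4)$ or $(5,1,1,1)$;
\item[(c)] rationally connected in all other cases.
\end{itemize}
\end{theorem}

The closest earlier result is the case study in \cite[Section 6]{DFRS}, where the general fiber
of ${\rm pGr}(2,4)$ is identified as a curve of genus seven. For unit norm tight frames,
smoothness was studied by Dykema and Strawn \cite{DS} and irreducibility by Cahill, Mixon and
Strawn \cite{CMS}. Mare \cite{Mar1, Mar2} gave criteria for the real fibers to be connected.
Lim and Ye \cite{LY} found the degree of ${\rm pGr}(d,n)$ and its points at infinity. We are not
aware of an earlier birational classification.

The plan is as follows. In Section 2 we compactify $X_{\lambda,z}$ inside a smooth equivariant
model of $M_\lambda$, and we show that the closure has canonical singularities. Section 3
concerns the growth of the invariant volume on $M_\lambda$. The exponent counts rook placements
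on a Young diagram. In Section 4 we use this to compare the Fujita invariant of $M_\lambda$
with $n-1$. Section 5 derives Theorem~\ref{thm:main} by means of the minimal model program.
Section 6 returns to Grassmannians, frames and point processes.
Our reference for singularities of pairs is~\cite{KM}.

\section{The Schur--Horn variety}

Let $\pp$ and $\kk$ be the spaces of complex symmetric and skew-symmetric $n \times n$
matrices. The Cayley transform
$k(\xi) = (1+\xi/2)(1-\xi/2)^{-1} = 1 + \xi + \xi^2/2 + \cdots$ makes $\kk$ into a chart on $G$
at the identity. For $N \in \pp$ we study the change of the diagonal under conjugation:
\begin{equation} \label{eq:delta}
\delta_N(\xi) \,=\, \diag\bigl(k(\xi) N k(\xi)^T - N\bigr)
\,=\, \diag\bigl([\xi,N] + \xi^2 N + \xi N \xi^T \bigr) + O(\xi^3).
\end{equation}
The $n$ entries of $\delta_N$ sum to zero. We shall degenerate them to equations that are read
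off from a graph. This way of controlling singularities is in the spirit of Aizenbud and
Avni~\cite{AA}.

Join distinct indices $i,j$ by an edge if $N_{ij} \neq 0$. Let $\Gamma_1,\ldots,\Gamma_c$ be the
connected components of this graph, and let $N_1,\ldots,N_c$ be the corresponding blocks of $N$.
Fix a spanning forest $F$ and a subspace $W \subset \kk$ of matrices whose diagonal blocks are
zero. We give weight $1$ to the coordinates $y$ on $W$, weight $2$ to the entries
$x_e = \xi_{ij}$ for $e = \{i<j\} \in F$, and weight $3$ to the coordinates on a complement to
these directions.

\begin{lemma} \label{lem:initial}
After a linear change of coordinates, $\delta_N$ is given by $n-1$ functions which have no terms
of weight less than $2$, and whose terms of weight $2$ are
$$ x_e + q_e(y) \quad (e \in F) \qquad \hbox{and} \qquad
Q_\alpha(y) \,=\, \sum_{i \in \Gamma_\alpha} (\xi^2 N + \xi N \xi^T)_{ii}
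\quad (\alpha = 2,\ldots,c). $$
Here the $q_e$ are quadratic forms, and $\xi \in W$ is the matrix with coordinates $y$.
\end{lemma}

\begin{proof}
We have $\diag[\xi,N] = 2\sum_{i<j} N_{ij}\xi_{ij}(e_i-e_j)$. This vanishes on $W$. It maps the
span of the forest directions isomorphically onto the space of vectors with sum zero on each
$\Gamma_\alpha$. We use the sums over $\Gamma_2,\ldots,\Gamma_c$, and $n-c$ linear forms that
invert this isomorphism.
\end{proof}

We apply the lemma twice, first at finite points and then at infinity.

\begin{proposition} \label{prop:affine}
Let $m_1 \leq n-2$ and let $z$ be admissible. At each of its points, $X_{\lambda,z}$ is a normal
local complete intersection of codimension $n-1$ in $M_\lambda$, with canonical singularities.
\end{proposition}

\begin{proof}
Let $N \in X_{\lambda,z}$. The orbit map $G \to M_\lambda$ is smooth, so we may study the scheme
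$\{\delta_N = 0\}$ at the origin. If $c=1$ then it is smooth by Lemma \ref{lem:initial}. Let
$c \geq 2$. Each block $N_\alpha$ is diagonalizable. No block is a scalar matrix, because no
$z_i$ is an eigenvalue. A block $\eta$ of $\xi$ in position $(\alpha,\beta)$ contributes
$$ q_{\alpha\beta}(\eta) \,=\, \trace(\eta N_\beta \eta^T) - \trace(\eta^T N_\alpha \eta) $$
to $Q_\alpha$, and it contributes $-q_{\alpha\beta}(\eta)$ to $Q_\beta$. There are no mixed
terms between different blocks. In orthonormal eigenbases we see that the rank of
$q_{\alpha\beta}$ is the number of pairs of unequal eigenvalues, one from each block. This is at
least $\max(|\Gamma_\alpha|,|\Gamma_\beta|)$. It equals $2$ only for two $2\times 2$ blocks with
the same spectrum.

Suppose $c=2$. Admissibility excludes that last case. We let $W$ be the whole off-diagonal block.
Then $\{Q_2=0\}$ is a quadric cone of rank at least $3$. Suppose $c \geq 3$. In each of the
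blocks $(1,2),(2,3),\ldots,(c,1)$ we choose a plane on which the form is nondegenerate, and we
let $W$ be their sum. In suitable coordinates, the equations $Q_\alpha = 0$ become
$$ y_1y_1' \,=\, y_2y_2' \,=\, \cdots \,=\, y_cy_c'. $$
This toric variety is a complete intersection that is smooth in codimension two, so it is normal.

In both cases, the forms in Lemma \ref{lem:initial} define a complete intersection with rational
singularities. Scaling by the weights exhibits it as a flat degeneration of $\{\delta_N=0\}$
near the origin. Rational singularities persist in flat deformations \cite{Elk}, and Gorenstein
rational singularities are canonical \cite[Corollary 5.24]{KM}.
\end{proof}

\begin{lemma} \label{lem:lc}
Let $N \neq 0$ have zero diagonal. There are $n-1$ linear combinations of the entries of
$\delta_N$ whose product $g$ makes the pair $(G,{\rm div}(g))$ log canonical at the identity.
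\end{lemma}

\begin{proof}
We may assume that $\Gamma_1$ contains an edge $\{i,j\}$. For $\alpha \geq 2$ pick a vertex
$v_\alpha \in \Gamma_\alpha$ and set $u_\alpha = y_\alpha e_i + y'_\alpha e_j$. Let $W$ consist
of the matrices
$\xi = \sum_\alpha (e_{v_\alpha} u_\alpha^T - u_\alpha e_{v_\alpha}^T)$. Among the rows of $\xi$
indexed by $\Gamma_\alpha$, only row $v_\alpha$ is nonzero. The vector $Ne_{v_\alpha}$ is
supported on $\Gamma_\alpha \backslash \{v_\alpha\}$, so $\xi N e_{v_\alpha} = 0$. Therefore
$$ Q_\alpha \,=\, u_\alpha^T N u_\alpha \,=\, 2N_{ij}\, y_\alpha y'_\alpha . $$
Let $g$ be the product of the $n-1$ functions in Lemma \ref{lem:initial}. Its initial form is a
nonzero multiple of $\prod_e (x_e+q_e(y)) \prod_\alpha y_\alpha y'_\alpha$, which defines a
reduced normal crossing divisor. The claim follows from the lower semicontinuity of log
canonical thresholds.
\end{proof}

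We now compactify. Let $\overline{M}_\lambda$ be the closure of $M_\lambda$ in
$\PP(\pp \oplus \CC)$, with coordinates $(P:h)$. Choose a $G$-equivariant projective resolution
$V \to \overline{M}_\lambda$ which is an isomorphism over $M_\lambda$, such that
$B = V \backslash M_\lambda$ is a simple normal crossing divisor. Its components $B_i$ are
$G$-invariant. The pullback of the hyperplane at infinity is
$$ H \,=\, \sum_i b_i B_i, \qquad b_i \in \ZZ_{\geq 1}. $$
This divisor is big. The sections $p_{ij}$ and $h$ span a linear system $\mathcal{H} \subseteq |H|$
without base points.

\begin{theorem} \label{thm:closure}
Let $m_1 \leq n-2$ and let $z$ be admissible. The subscheme $Y \subset V$ defined by
$\,p_{ii} = z_ih\,$ for $i=1,\ldots,n-1$ is an irreducible normal variety of codimension $n-1$
with canonical singularities. It contains $X_{\lambda,z}$ as a dense open subset.
\end{theorem}

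\begin{proof}
The $n$th equation follows by taking the trace, so $Y \backslash B = X_{\lambda,z}$. Let
$y \in Y \cap B$. Its image is $(N:0)$, where $N \neq 0$ has zero diagonal. We pull the equations
of $Y$ back along the action $G \times V \to V$, and we form the product $\tilde g$ of the linear
combinations from Lemma~\ref{lem:lc}. The restriction of $\tilde g$ to $G \times \{y\}$ is $g$.
Choose local coordinates on $V$ at $y$ that include equations for the components of $B$. We apply
inversion of adjunction \cite[Theorem 1.1]{EM} once for each coordinate. This shows that
$(G \times V,\, G \times B + {\rm div}(\tilde g))$ is log canonical at $(1,y)$. The action is a
smooth morphism, and the preimage of $B$ is $G \times B$. Hence $(V, B + (n-1)Y)$ is log
canonical near $y$. In other words, the log discrepancy $A(E)$ of any divisor $E$ over $V$ with
center in $Y \cap B$ satisfies
\begin{equation} \label{eq:lc}
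A(E) \,\geq\, (n-1)\, {\rm ord}_E(Y) + {\rm ord}_E(B).
\end{equation}

Consider an irreducible component of $Y \cap B_i$. Its codimension in $V$ is at most $n$. Blowing
it up and using (\ref{eq:lc}), we find that the codimension equals $n$. So no component of $Y$
lies in $B$. We claim that the ideal of $Y \cap B_i$ at the generic point of our component is
maximal. Otherwise it lies in $\langle t_1,\ldots,t_{n-1},t_n^2\rangle$ for some regular
parameters $t_j$. The blow-up with weights $(2,\ldots,2,1)$ then turns (\ref{eq:lc}) into
$2n-1 \geq 2n$. This proves the claim, and so $Y$ is regular at that generic point. With
Proposition \ref{prop:affine} and Serre's criterion, we conclude that $Y$ is a normal local
complete intersection of codimension $n-1$.

For such a subvariety, the minimal log discrepancy of $Y$ along a proper closed subset equals
that of the pair $(V,(n-1)Y)$; see \cite[Section 3]{EM}. Along $Y \cap B$ it is at least $1$, by
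(\ref{eq:lc}). Thus $Y$ is canonical. Finally, $Y$ is a flat limit of intersections of $n-1$
general members of $\mathcal{H}$. These are nonempty and connected by Bertini's Theorem, since
$D > n-1$. Hence $Y$ is nonempty and connected, and therefore irreducible.
\end{proof}

\section{From volume forms to rook placements}

In this section, $n \geq 2$ and $\lambda$ is any spectrum with at least two distinct entries. The
stabilizer of a point in $M_\lambda$ consists of the tuples $(g_1,g_2,\ldots)$ in
$\prod_i {\rm O}(m_i)$ with $\prod_i \det(g_i) = 1$. It acts on the tangent space
$\bigoplus_{i<j} \CC^{m_i} \otimes \CC^{m_j}$ with determinant
\begin{equation} \label{eq:character}
\prod_i \det(g_i)^{n-m_i} \,=\, \pm 1.
\end{equation}
Hence $M_\lambda$ has an invariant algebraic volume form $\omega$, defined up to sign. Its pole
orders give an expression for the canonical class:
$$ K_V \,\sim_\QQ\, {\rm div}(\omega) \,=\, -\sum_i c_i B_i, \qquad c_i \in \tfrac12 \ZZ . $$

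For a partition $\nu$, let $w(\nu)$ be the number of ways to place two non-attacking rooks on its
Young diagram. This number does not change when the diagram is transposed. Writing $\unrhd$ for
the dominance order on partitions of $n$, we have and we set
$$ w(\nu) \,=\, \sum_{i<j} (\nu_i - 1)\,\nu_j \qquad {\rm and} \qquad
w^*(m) \,=\, \max \{\, w(\nu) \,:\, \nu \unrhd m \,\}. $$

\begin{theorem} \label{thm:growth}
The integral $\,\int_{M_\lambda} (1+\|P\|)^{-2\gamma}\, |\omega|^2\,$ is finite if and only if
$\gamma > w^*(m)/2$. Equivalently, we have $\,\max_i\, (c_i-1)/b_i \,=\, w^*(m)/2$.
\end{theorem}

The two statements agree because the integral converges exactly when $\gamma b_i - c_i > -1$ for
all $i$. See \cite{CT} for the general theory that relates volume growth to boundary divisors.
Our proof is a descent along Slodowy slices, as in Harish-Chandra's treatment of local
integrability. For slices in symmetric pairs we refer to Sekiguchi \cite{Sek}.

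Let $C \subset \pp \times \CC$ be the affine cone over $\overline{M}_\lambda$. Its open subset
$\{h \neq 0\}$ carries the volume form $\Omega = \omega \wedge dh/h$, which is invariant under
$G$ and under scaling. Note that $\Omega = \omega \wedge dp/p$ for every matrix entry $p$. So
the integral in Theorem \ref{thm:growth} is finite if and only if the measure
$|h|^{2\gamma}|\Omega|^2$ is locally finite on $C \backslash \{0\}$.

The {\em shape} of a nilpotent matrix is the transpose of its Jordan type. The nilpotent
symmetric matrices of shape $\nu$ form one ${\rm O}(n)$-orbit. It has dimension
$\sum_{i<j}\nu_i\nu_j$, and its closure consists of the shapes that dominate $\nu$; see Ohta
\cite{Oht}.

\begin{lemma} \label{lem:boundary}
The set $C \cap \{h=0\}$ consists of all nilpotent matrices in $\pp$ of shape $\nu \unrhd m$.
\end{lemma}

\begin{proof}
Let $\theta_i$ be the eigenvalue of multiplicity $m_i$. The kernel of
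$\prod_{i \leq j}(P - \theta_i h\, {\rm Id}_n)$ has dimension at least $m_1+\cdots+m_j$ on all of $C$. So
only nilpotent matrices of shapes $\nu \unrhd m$ occur for $h=0$. The set $C \cap \{h=0\}$ has
dimension $D$, and the orbits with $\nu \neq m$ have smaller dimension. Thus the shape $m$ occurs.
Our set is closed and ${\rm O}(n)$-invariant, so all $\nu \unrhd m$ occur.
\end{proof}

Fix a point $(e,0) \in C \backslash \{0\}$, where $e$ has shape $\nu$ and Jordan type $\mu$. We
write $\CC^n$ as an orthogonal sum of Jordan blocks $U_i$ of sizes $\mu_i$, each with the
antidiagonal bilinear form. The standard triples on the blocks give an $\mathfrak{sl}_2$-triple
$(e,s,f)$ with $s \in \kk$ and $f \in \pp$. We denote centralizers by superscripts, and we set
$\mm = [f,\pp]$. Then $\kk = \kk^e \oplus \mm$ and $\pp = [\mm,e] \oplus \pp^f$. The slice
$$ \Sigma \,=\, C \,\cap\, \bigl( (e+\pp^f) \times \CC \bigr) $$
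is stable under the action $\rho_t(P,h) = (t^2 \cdot t^{-s}Pt^{s},\, t^2h)$ of $\CC^*$. This
action contracts $\Sigma$ to $(e,0)$ as $t \to 0$. Conjugation by $k(\xi)$ gives an analytic
isomorphism between a neighborhood of $(0,e,0)$ in $\mm \times \Sigma$ and a neighborhood of
$(e,0)$ in $C$. In particular, $\Sigma \cap \{h \neq 0\}$ is smooth and dense in $\Sigma$. We
define a volume form $\Omega_\Sigma$ on this set by contracting $\Omega$ with the vector fields
of a basis of $\mm$.

\begin{lemma} \label{lem:weight}
In this chart, $\Omega = u \cdot d\xi \wedge \Omega_\Sigma$ for a holomorphic unit $u$. Moreover,
$\rho_t^*\, \Omega_\Sigma = \pm\, t^{-w(\nu)}\, \Omega_\Sigma$.
\end{lemma}

\begin{proof}
Consider the linear map $\mm \to \pp/\pp^f$ given by
$\eta \mapsto [\,k(\xi)^{-1}\partial_\eta k(\xi),P\,]$. By the invariance of $\Omega$, the
function $u$ is its determinant divided by the same determinant at $\xi=0$. The map is invertible
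for $(\xi,P) = (0,e)$, so $u$ is a unit.

The form $\Omega$ is $\rho_t$-invariant. Contraction with an eigenvector of ${\rm ad}(s)$ of
eigenvalue $j$ raises the weight by $j$. Hence $\Omega_\Sigma$ has weight
$\trace({\rm ad}(s)|_\mm) = -\trace({\rm ad}(s)|_{\kk^e})$. The centralizer of $e$ in
${\rm End}(U_i)$ consists of polynomials in $e$, and these are symmetric. Thus
$\kk^e \simeq \bigoplus_{i<j} {\rm Hom}(U_i,U_j)^e$. By the Clebsch--Gordan rule, the summand for
$i<j$ has the eigenvalues $\mu_i-\mu_j,\, \mu_i-\mu_j+2,\,\ldots,\,\mu_i+\mu_j-2$. Their sum is
$(\mu_i-1)\mu_j$. The total is $w(\mu) = w(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Lemma \ref{lem:weight}, the measure $|h|^{2\gamma}|\Omega|^2$ is locally finite at a point of
$\Sigma$ close to $(e,0)$ if and only if $|h|^{2\gamma}|\Omega_\Sigma|^2$ is. The map $\rho_t$
multiplies the latter measure by $|t|^{4\gamma - 2w(\nu)}$. Take a small compact shell
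$K \subset \Sigma \backslash \{(e,0)\}$ whose images under
$\rho_1,\rho_{1/2},\rho_{1/4},\ldots$ tile a punctured neighborhood of $(e,0)$. The masses of
these tiles form a geometric series whose first term is positive. The series diverges if
$\gamma \leq w(\nu)/2$. By Lemma \ref{lem:boundary}, this proves one direction.

Suppose $\gamma > w^*(m)/2$. We use descending induction on the dimension of the orbit of $e$.
That orbit meets $\Sigma$ only in $(e,0)$. The orbit of any other point in $\Sigma \cap \{h=0\}$
has $e$ in its closure, so its dimension is larger. By induction, $K$ has finite mass, and the
series converges.
\end{proof}

The next result produces poles along which $h$ vanishes to first order only.

\begin{lemma} \label{lem:simple}
Suppose that $\nu = m$, or that $\nu \unrhd m$ is the shape of a nonzero nilpotent matrix whose
Jordan blocks all have odd size. Then $\,\max_i\, c_i/b_i \,\geq\, w(\nu)/2 + 1$.
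\end{lemma}

\begin{proof}
We first find an irreducible component $T$ of the smooth variety $\Sigma \cap \{h=1\}$ on which
$\rho_{-1}$ is the identity. If all $\mu_i$ are odd then $(-1)^s = {\rm Id}_n$, and any component
will do. If $\nu=m$ then $\Sigma \cap \{h=1\}$ is finite. On the block $U_i$, the Kostant slice
$e + \CC[f]$ contains a matrix with any prescribed characteristic polynomial. We choose the one
with the distinct eigenvalues $\theta_1,\ldots,\theta_{\mu_i}$. The direct sum of these matrices
lies in $M_\lambda \cap (e+\pp^f)$ and it commutes with $(-1)^s$. Let $T$ be this point.

For $\sigma \in T$, the point $\rho_t(\sigma)$ is a polynomial in $h = t^2$. Conjugating it by
$k(\xi)$, we obtain a rational map $\mm \times T \times \CC \dashrightarrow C$. By Lemma
\ref{lem:weight}, the pullback of $\Omega$ has a pole of order exactly $w(\nu)/2+1$ along
$\{h=0\}$. Set $a = \max_i c_i/b_i$, and let $p$ be a matrix entry with $p(e) \neq 0$. A suitable
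power of $(h/p)^a \omega$ is regular on the open set $\{p \neq 0\}$ of $V$. The induced rational
map to $V$ is defined at a general point of the divisor $\{h=0\}$, and $p$ is a unit there. So
the pullback of $\Omega = \omega \wedge dp/p$ has a pole of order at most $a$.
\end{proof}

\section{The Fujita invariant}

From now on $m_1 \leq n-2$, so that $n \geq 3$. We set $a = \max_i c_i/b_i$. Theorem
\ref{thm:growth} implies
\begin{equation} \label{eq:bounds}
w^*(m)/2 \,\,<\,\, a \,\,\leq\,\, w^*(m)/2 + 1 .
\end{equation}
The following lemma identifies $a$ with the {\em Fujita invariant} of $(V,H)$. This invariant was
studied for equivariant compactifications by Hassett, Tanimoto and Tschinkel \cite{HTT}.

\begin{lemma} \label{lem:fujita}
The divisor $K_V + tH$ is pseudo-effective if and only if $t \geq a$.
\end{lemma}

\begin{proof}
For $t \geq a$ the divisor $\sum_i (tb_i-c_i)B_i$ is effective. Conversely, suppose that
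$K_V+tH$ is pseudo-effective, and let $t'>t$ be rational. Then $K_V+t'H$ is big. So there is a
nonzero function $\varphi \in \CC[M_\lambda]$ and an integer $q>0$ with
${\rm ord}_{B_i}(\varphi) + q(t'b_i-c_i) \geq 0$ for all $i$. It suffices to show that no nonzero
regular function on $M_\lambda$ vanishes along $B_i$.

The functions that do vanish form a $G$-module that is closed under multiplication. Suppose it
contains a finite-dimensional submodule $U \neq 0$. Evaluation at the diagonal matrix with entries
$\lambda$ is a nonzero vector $v \in U^*$. It is fixed by the diagonal sign matrices in $G$. Choose
a Hermitian inner product that is invariant under ${\rm SO}(n,\RR)$. The linear form
$\xi \mapsto \langle \xi v, v \rangle$ on $\kk$ is invariant under these sign matrices. Since
$n \geq 3$, it is zero. By the Kempf--Ness theorem \cite{KN}, the orbit $Gv$ is closed. Hence some
homogeneous invariant of positive degree is nonzero at $v$. This expresses a nonzero constant as a
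sum of products of functions in $U$, which is a contradiction.
\end{proof}

\begin{proposition} \label{prop:table}
In the cases (a), (b), (c) of Theorem \ref{thm:main} we have $a<n-1$, $\,a=n-1$ and $a>n-1$
respectively.
\end{proposition}

\begin{proof}
By (\ref{eq:bounds}), we have $a<n-1$ if $w^* \leq 2n-5$, we have $a \leq n-1$ if
$w^* \leq 2n-4$, and we have $a>n-1$ if $w^* \geq 2n-2$. The largest rook numbers for small $n$ are
\begin{equation} \label{eq:maxrook}
\begin{matrix}
n && 1 & 2 & 3 & 4 & 5 & 6 & 7 \\
\max_{\nu} w(\nu) && 0 & 0 & 1 & 2 & 4 & 7 & 10
\end{matrix}
\end{equation}
We also need the following values:
$$ \begin{array}{c|cccc|ccccc|ccc}
\nu & 43 & 421 & 331 & 322 & 53 & 44 & 5111 & 521 & 431 & 63 & 54 & 621 \\
w(\nu) & 9 & 10 & 10 & 10 & 12 & 12 & 12 & 13 & 14 & 15 & 16 & 16
\end{array} $$
If $\nu_1 \geq n-2$ then $w(\nu)$ is $0$ or $n-2$ or $2n-6$. Hence $w^* \leq 2n-5$ throughout
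case (a), except for $m = (4,1,1,1)$, which we postpone. Assume now that $m_1 \leq n-3$ and
$n \geq 7$.

For $n=7$ we have $a \leq 6$. The partitions in case (b) are $(4,2,1)$, $(3,3,1)$ and those
dominated by $(3,2,2)$. The shape $(3,2,2)$ has Jordan type $(3,3,1)$. So Lemma \ref{lem:simple}
gives $a = 6$ for all of them.

For $n=8$, the partitions $(5,3)$ and $(4,4)$ have $w^*=12$, and Lemma \ref{lem:simple} gives
$a=7$. It also gives $a \geq 15/2$ for $(5,2,1)$ and $a \geq 7$ for $(5,1,1,1)$. In this last case
$w^*=13$, so $c_i \leq \frac{13}{2}b_i+1$. The character (\ref{eq:character}) is trivial, so
$c_i$ is an integer. Thus $c_i \leq 7b_i$ and $a=7$. All remaining $m$ are dominated by $(4,3,1)$,
so they have $w^* \geq 14$.

For $n=9$, Lemma \ref{lem:simple} gives $a \geq 17/2$ for $(6,3)$. All remaining $m$ are dominated
by $(5,4)$ or $(6,2,1)$, so $w^* \geq 16$. For $n \geq 10$ we have
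$w^* \geq w(n-3,3) = 3n-12 \geq 2n-2$.

It remains to prove $a<6$ for $m=(4,1,1,1)$. Here $c_i \leq 5b_i+1$, so we must exclude a divisor
$B_i$ with $b_i=1$ and $c_i=6$. After adding a scalar matrix, the multiple eigenvalue is zero, and
the matrices in $M_\lambda$ have rank $3$. Let $(N:0)$ be the image of a general point of $B_i$.

Suppose that $N$ has rank $3$. The matrix $\wedge^3 P$ is a constant multiple of $xx^T$, where $x$
is the Pl\"ucker vector of the image of $P$, normalized by $x^Tx=1$. The stabilizer acts on $x$ by
the character (\ref{eq:character}). Hence $x\,\omega$ is single-valued. Since $x$ has a pole of
order $3/2$ along $B_i$, the number $c_i$ is not an integer.

Suppose that $N$ has rank at most $2$. We repeat the induction in the proof of Theorem
\ref{thm:growth} for the measure $\|\wedge^3 P\|^{-2\epsilon}\,|h|^{2\gamma}|\Omega|^2$, with
$\gamma>5$. The new factor is bounded near matrices of rank $3$. If $e$ has rank at most $2$ then
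$w(\nu) \leq 8$, so $4\gamma-2w(\nu) \geq 4$. On its slice, $\rho_t$ shrinks $\|\wedge^3P\|$ by
at most a fixed power of $|t|$. So there is an $\epsilon>0$ such that our measure is locally
finite on $C \backslash \{0\}$ for all $\gamma>5$. As $\wedge^3N=0$, we obtain
$c_i \leq 6-\epsilon$.
\end{proof}

\section{Linear sections}

Set $r=n-1$. Let $S_1,\ldots,S_r$ be general members of $\mathcal{H}$. Their intersection $Z$ is
smooth and irreducible. We determine its type, and then we transfer the result to $Y$.

\begin{proposition} \label{prop:general}
If $a>r$ then $Z$ is rationally connected. If $a=r$ then the Kodaira dimension of $Z$ is at most
zero.
\end{proposition}

\begin{proof}
If $a>r$, fix a rational number $0<\epsilon<\min(1,a-r)$. If $a=r$, set $\epsilon=0$. Choose a klt
pair $(V,\Delta_0)$ with $\Delta_0 \sim_\QQ (r+\epsilon)H$. Since $\Delta_0$ is big, the minimal
model program with scaling terminates \cite{BCHM}. We obtain a birational map
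$V \dashrightarrow V'$ and a fibration $\pi: V' \to T$. We use Lemma \ref{lem:fujita} to see which
kind. If $a>r$ then $\pi$ is a Mori fiber space. If $a=r$ then $K_{V'}+\Delta_0'$ is semiample and
$\pi$ is its Iitaka fibration. Primes denote strict transforms.

The steps of this program depend only on the $\QQ$-linear equivalence class of $\Delta_0$. So they
also form a program for $\Delta = S_1+\cdots+S_r+\epsilon S_0$, where
$S_0,\ldots,S_r \in \mathcal{H}$ are general and chosen afterwards. Then $Z$ meets the locus where
$V \dashrightarrow V'$ is an isomorphism. The pair $(V',\Delta')$ is dlt, and discrepancies do not
decrease \cite[Lemma 3.38 and Corollary 3.44]{KM}. Hence its log canonical centers are the strict
transforms of the intersections of $S_1,\ldots,S_r$. In particular,
$S_1' \cap \cdots \cap S_r'$ equals $Z'$. This variety is normal and birational to $Z$.

\smallskip
{\em Case $a>r$.} Let $F$ be a general fiber of $\pi$. The pair $(F,\Delta'|_F)$ is dlt and
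$-(K_F+\Delta'|_F)$ is ample. Each $S_i'$ meets $F$, because it is big. If $\mathcal{I}$ is the
ideal sheaf of a union of log canonical centers in $F$, then $H^1(F,\mathcal{I})=0$ by the
Ambro--Fujino vanishing theorem \cite[Theorem 11.1]{Fuj}. So every such union is connected. The
intersection of two centers is a union of centers \cite[Theorem 9.1]{Fuj}. It follows that there is
a unique minimal center, and it lies in every $S_i'$. Each component of $Z' \cap F$ is a minimal
center. Thus $Z' \cap F$ is nonempty and irreducible. By adjunction, it carries a klt pair with
anti-ample log canonical divisor. Such a variety is rationally connected \cite{HM, Zha}.

The base $T$ is unirational, since it is dominated by the rational variety $G$. Hence $Z' \to T$ is
a surjection whose base and general fiber are rationally connected. The theorem of Graber, Harris
and Starr \cite{GHS} shows that $Z'$ is rationally connected.

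\smallskip
{\em Case $a=r$.} Here $n$ is $7$ or $8$, by Proposition \ref{prop:table}. We claim that $T$ is a
point. The map $V \dashrightarrow T$ is given by the sections of a multiple of the invariant
effective divisor $\sum_i (rb_i-c_i)B_i$. So it restricts to an equivariant morphism
$M_\lambda \to T$. Its fibers have positive dimension, because $K_V+aH$ is not big.

Suppose that $\dim T>0$. Let $L \subset G$ be the stabilizer of the image of the diagonal matrix
with entries $\lambda$. This proper subgroup contains the diagonal sign matrices in $G$. These act
on the coordinate lines of $\kk$ by distinct characters. So the Lie algebra of $L$ is a sum of
coordinate lines. After reordering indices, it equals
$\mathfrak{so}(n_1) \oplus \cdots \oplus \mathfrak{so}(n_l)$ with $l \geq 2$ and $\sum n_j = n$.

We resolve $V \dashrightarrow T$ by blowing up in the boundary. A general fiber $F$ is then a smooth
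compactification of a translate of a product $M_1 \times \cdots \times M_l$, where $M_j$ is a
conjugacy class of diagonalizable symmetric $n_j \times n_j$ matrices. By (\ref{eq:maxrook}), the
numbers $w^*$ of the factors add up to at most $7$ for $n=7$, and to at most $10$ for $n=8$. We apply
Theorem \ref{thm:growth} to each factor that is not a point. This shows that
$(1+\|P\|)^{-2\gamma}$ is integrable on the product for some rational $\gamma<r-1$. Along a boundary
divisor of $F$ that has multiplicity $b$ in $H|_F$, the product volume form therefore has a pole of
order less than $\gamma b+1 \leq (\gamma+1)b$. So $K_F+rH|_F$ is big. This is impossible on a fiber
of the Iitaka fibration of $K_V+rH$.

We conclude that $K_{V'}+\Delta' \sim_\QQ 0$. By adjunction, $-K_{Z'}$ is $\QQ$-linearly equivalent
to an effective divisor. Hence all plurigenera of $Z$ are at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
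The first assertion follows from Theorem \ref{thm:closure}, and we may replace $X_{\lambda,z}$ by
$Y$. Since $Y$ has canonical singularities, its Kodaira dimension is that of the divisor
\begin{equation} \label{eq:adjunction}
K_Y \,=\, (K_V+rH)|_Y \,\,\sim_\QQ\,\, (r-a)\,H|_Y \,+\, \sum_i (ab_i-c_i)\,B_i|_Y .
\end{equation}
The sum on the right is effective and $H|_Y$ is big. So $Y$ is of general type if $a<r$, and its
Kodaira dimension is nonnegative if $a=r$.

We move the $r$ equations of $Y$ along a general line. Near the starting point, this gives a flat
projective family whose special fiber is $Y$ and whose other fibers are general sections $Z$.
Plurigenera are constant in a projective family of varieties with canonical singularities
\cite{Tak}. So $Y$ has Kodaira dimension zero if $a=r$, by Proposition \ref{prop:general}. If $a>r$
then $Y$ is a specialization of rationally connected varieties. It is therefore rationally chain
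connected \cite[IV.3.5]{Kol}. By a theorem of Hacon and McKernan \cite{HM}, a rationally chain
connected variety with log terminal singularities is rationally connected. Proposition
\ref{prop:table} now completes the proof.
\end{proof}

\section{Back to the Grassmannian}

The projection Grassmannian is $M_\lambda$ for the spectrum with $d$ ones and $n-d$ zeros. Here the
Fujita invariant has a closed formula.

\begin{proof}[Proof of Theorem \ref{thm:grass}]
This is Theorem \ref{thm:main} for $m=(n-d,d)$. To see the threshold directly, note that the
partitions dominating $m$ are $(n-j,j)$ for $j \leq d$. Their rook numbers $j(n-j-1)$ are largest
at $j=d$. Lemma \ref{lem:simple} and (\ref{eq:bounds}) give $a = d(n-d-1)/2+1$. So the three cases
are distinguished by the sign of $\,d(n-d-1) - 2(n-2)$.
\end{proof}

\begin{example}[$n=4,d=2$]
Here $a=2$ and $r=3$. The general fiber is a curve of degree $12$, so (\ref{eq:adjunction}) says
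that its genus $g$ satisfies $2g-2 \geq 12$. The value $g=7$ found in \cite{DFRS} attains this bound.
\end{example}

\begin{corollary}
Let $n \geq 5$ and $2 \leq d \leq n/2$, and let $z$ be any interior point of the hypersimplex
$\Delta(d,n)$. If $d=2$ or $n \leq 8$ then the complex variety of Parseval frames with squared
norms $z$ has no rational parametrization. If $d \geq 3$ and $n \geq 9$ then the variety of their
Gram matrices is rationally connected, and so is the closure of its image in the squared
Grassmannian ${\rm sGr}(d,n)$ under the $d \times d$ principal minors.
\end{corollary}

\begin{proof}
The frames are the $d \times n$ matrices $A$ with $AA^T = {\rm Id}_d$ and $\diag(A^TA)=z$. The map
$A \mapsto A^TA$ is an ${\rm O}(d)$-bundle over ${\rm pGr}(d,n)_z$. A rational parametrization of
any component would make this base unirational. Both claims now follow from Theorem
\ref{thm:grass}.
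\end{proof}

This applies to $z = (d/n,\ldots,d/n)$, and hence to unit norm tight frames. The image in
${\rm sGr}(d,n)$ is the complex model of projection determinantal point processes with marginals
$z$. Rational connectedness also has a consequence for real matrices.

\begin{corollary}
In case (c) of Theorem \ref{thm:main}, suppose that $\lambda$ and $z$ are real and that
$X_{\lambda,z}$ is smooth. Any two matrices in the same connected component of
$X_{\lambda,z}(\RR)$ are joined by a finite chain of curves in $X_{\lambda,z}(\RR)$, each
parametrized by real rational functions of one variable.
\end{corollary}

\begin{proof}
Resolve the projective closure of $X_{\lambda,z}$ over $\RR$, leaving the affine part unchanged.
The points at infinity map to nonzero nilpotent symmetric matrices, so none of them is real.
Koll\'ar \cite[Corollary 1.7]{Kol2} proved that, on a smooth proper real variety which is
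rationally connected over $\CC$, two real points in the same connected component are joined by a
chain of real rational curves.
\end{proof}

By Lemma \ref{lem:initial}, the variety $X_{\lambda,z}$ is smooth whenever no sum of $k$
coordinates of $z$ equals a sum of $k$ coordinates of $\lambda$, for $0<k<n$. For unit norm tight
frames this means $\gcd(d,n)=1$, in agreement with \cite{DS}.

\begin{remark}
Theorem \ref{thm:main} rules out rational parametrizations in cases (a) and (b). In case (c) it
does not construct one: we have not shown that these varieties are unirational. Concrete test cases
are the $10$-dimensional fibers of ${\rm pGr}(3,9)$ and the $21$-dimensional varieties of
$8 \times 8$ matrices with distinct eigenvalues. We also leave open the Kodaira dimension of the
fibers of ${\rm sGr}(d,n)$ in cases (a) and (b). It can be smaller than that of
${\rm pGr}(d,n)_z$, since ${\rm sGr}(2,4)_z$ is a plane cubic \cite{DFRS}.
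\end{remark}

\end{document}
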